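\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Dom}{Dom}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Crossed product extensions of spectral triples:\\ a short proof}
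\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iochum and Masson proved that a spectral triple carrying a conformal-like action of a locally compact group extends to a modular-type twisted spectral triple on the reduced crossed product, provided that an integral over the group converges. We derive their theorem from one identity and one inequality on a single fibre of the Hilbert space. The argument dispenses with two of their assumptions: the control of domains, and the boundedness of the commutator between the two summands of the extended Dirac operator.
\end{abstract}

\tableofcontents

\section{Introduction}

The goal of this note is a short proof of the main theorem of Iochum and Masson \cite[Theorem~2.5]{IM}. They start from a spectral triple $(A,H,D)$ and a locally compact group $G$ which rescales $D$ through a positive cocycle $p$. On $L^2(G)\otimes H\otimes\C^2$ they build an operator
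$\DD=\widehat D\otimes\gamma^1+\mathcal T\otimes\gamma^2$,
where $\widehat D$ comes from $D$ and $\mathcal T$ from $p$. The theorem says that $\DD$ has bounded twisted commutators with a dense subalgebra of the crossed product and that, under an integral condition, its resolvent has a weighted form of local compactness.

The proof in \cite{IM} handles the two summands separately. The twisted commutator is estimated on an auxiliary space of vectors, whose existence is a hypothesis, and is then carried over to $\Dom\DD$ by a twisted version of a result of \cite{FMR}. For compactness, $\DD^2$ is expanded and compared with $\widehat D^2+\mathcal T^2$, which requires $[\widehat D,\mathcal T]$ to be bounded. The argument goes on with a Mellin transform, a factorization of the resolvent and an estimate of $p$ on translates of compact sets.

None of these steps is needed if $\DD$ is kept in one piece, as the direct integral of its fibres $\DD_r$, $r\in G$. We use two observations instead.
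\begin{itemize}[label=--,itemsep=2pt]
\item The twisted commutator with a single element $f(t)U_t$ is the same bounded operator on every fibre, see \eqref{eq-identity}. Since $\DD$ is selfadjoint, this gives the bound and the invariance of $\Dom\DD$ together.
\item Up to a constant, the entries of $\DD_r$ are $D\pm i\omega p(r)$ with $\omega$ real. Their imaginary parts have a sign, so they are bounded below whatever $[D,p(r)]$ may be, see Lemma~\ref{lem-gap}. The square of $\DD$ never has to be expanded.
\end{itemize}
Both extra assumptions disappear along the way, and Section~\ref{sec-line} shows that the resulting theorem covers more cases.

Twisted spectral triples and their link with conformal actions are due to Connes and Moscovici \cite{CM,Mos}. Untwisted extensions for equicontinuous actions of discrete groups are built in \cite{BMR,HSWZ,Pat}. More recently, Masters and Rennie \cite{MR} studied descent for conformally equivariant Kasparov modules, and Latr\'emoli\`ere \cite{Lat} constructed linearly twisted triples on crossed products by $\mathbb Z^d$. These works concern other operators, and we know of no proof of the present theorem besides the one in \cite{IM}.

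From \cite{IM} we keep the construction, the fibrewise proof of selfadjointness, the algebra behind \eqref{eq-intertwine} and \eqref{eq-D}, and the idea of getting compactness from a square-integrable kernel. The other tools are classical: Fell's absorption principle (see \cite[Section~4.1]{BO}), the use of sesquilinear forms for commutators (see \cite[Proposition~3.2.55]{BR}) and the numerical range \cite[Chapter~V]{Kato}. No result of \cite{IM} is used. Its statements are numbered as in the arXiv version.

Section~\ref{sec-main} contains the statement. Selfadjointness is treated in Section~\ref{sec-sa}, compactness in Section~\ref{sec-compact}, and the twist in Section~\ref{sec-proof}, which ends the proof. Section~\ref{sec-integral} deals with a variant of the integral condition, and Section~\ref{sec-examples} with two examples.

\section{The extended modular-type twisted spectral triple}

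\subsection{The setting and main result}
\label{sec-main}

Let $G$ be a second countable locally compact group, with left Haar measure $\dd r$ and modular function $\Delta$. For a $C^*$-dynamical system $(\bA,G,\alpha)$, the operations of $C_c(G,\bA)$ are
\[
(f\star g)(r)=\int_G f(t)\,\alpha_t[g(t^{-1}r)]\dd t,\qquad
f^*(r)=\Delta(r)^{-1}\alpha_r[f(r^{-1})^*].
\]
As usual, a bounded operator $b$ has a \emph{bounded commutator} with a selfadjoint operator $D$ if $b$ preserves $\Dom D$ and $[D,b]$ is bounded there. In a spectral triple $(A,H,D)$, the $*$-algebra $A$ acts faithfully and nondegenerately on the separable Hilbert space $H$, and each $a\in A$ has a bounded commutator with $D$ and makes $a(1+D^2)^{-1/2}$ compact.

Following \cite{IM}, a \emph{modular-type twisted spectral triple} $(\B,\HH,\DD,\beta)$ consists of a $*$-algebra $\B$ represented by $\pi$ on $\HH$, a selfadjoint operator $\DD$, and an automorphism $\beta$ of $\B$ with $\beta(f^*)=\beta^{-1}(f)^*$, subject to two conditions. First, each twisted commutator
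\[
[\DD,\pi(f)]_\beta\coloneqq\DD\,\pi(f)-\pi(\beta(f))\,\DD
\]
extends to a bounded operator. Second, there is a positive operator $\Theta$ such that $\pi(\beta(f))=\Theta\,\pi(f)\,\Theta^{-1}$ on a dense domain and $\Theta\,\pi(f)(1+\DD^2)^{-s/2}$ is compact for all $f\in\B$ and $s>1$.

\begin{hypothesis}\label{hyp}\leavevmode
\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item $(A,H,D)$ is a spectral triple and $A$ is dense in a $C^*$-algebra $\bA$ of operators on $H$. Multipliers of $\bA$ are also viewed as operators on $H$.
\item $(\bA,G,\alpha)$ is a $C^*$-dynamical system preserving $A$, and $\alpha_r(a)=U_raU_r^*$ for a strongly continuous unitary representation $U$ of $G$ on $H$.
\item $\B\subset C_c(G,A)$ is a dense $*$-subalgebra of $C_c(G,\bA)$.
\item $p$ is a strictly continuous map from $G$ to the positive invertible multipliers of $\bA$ which preserve $A$ and commute with it. It satisfies $p(tr)=p(t)\,\alpha_t[p(r)]$, and $p^{\pm1}\B\subset\B$ for the pointwise product.
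\item\label{h-z} For each $r$ there is a bounded invertible operator $z(r)$ with $z(r)z(r)^*=p(r)$ such that, on a common core,
$U_rDU_r^*=z(r)^{*-1}Dz(r)^{-1}$.
\item\label{h-comm} For $f\in\B$, every $f(r)z(r)$ has a bounded commutator with $D$, and
\[
M_f\coloneqq\sup_{r\in G}\,\norm{[D,f(r)z(r)]\,z(r)^{-1}}<\infty .
\]
\end{enumerate}
\end{hypothesis}

\noindent\textbf{Comments.}
\begin{itemize}[label=--,itemsep=2pt]
\item This is \cite[Hypothesis~2.3]{IM} without its sixth point, the control of domains.
\item The two operators in \ref{h-z} are closed, so they are equal. In particular $U_r\Dom D=z(r)\Dom D$. No measurability of $z$ is assumed.
\item The usual meaning of a bounded commutator in \ref{h-comm} is the one which allows $D$ to pass under the integral in \cite[Lemma~2.24]{IM}. It suffices to check it on a core \cite[Proposition~2.1]{FMR}. With a merely dense subspace in place of a core, the invariance of $\Dom\DD$ stated in \cite[Proposition~2.23]{IM} would already fail for the trivial group \cite[Section~3.1]{FMR}.
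\item By uniform boundedness, $p(r)$ and $p(r)^{-1}=\alpha_r[p(r^{-1})]$ are bounded on compact subsets of $G$. By nondegeneracy, $p$ is then strongly continuous on $H$.
\end{itemize}

Here is the construction. Put $E=H\otimes\C^2$ and $\HH=L^2(G,E)$, and let $\HH_0\subset\HH$ be the dense subspace of compactly supported vectors. Operators on $H$ and the Pauli matrices $\gamma^1,\gamma^2$ act on $E$ through their own factor. Fix real numbers $\eta$ and $\omega\neq0$, and set
\[
T_r=\eta+\omega\,p(r),\qquad
\DD_r=D\gamma^1+T_r\gamma^2=\begin{pmatrix}0&D-iT_r\\ D+iT_r&0\end{pmatrix}
\quad\text{on }E_1=\Dom D\otimes\C^2 .
\]
For $f\in C_c(G,\bA)$, define $\beta(f)=pf$ and
\begin{equation}\label{eq-def}
(\pi(f)\xi)(r)=\int_G f(t)U_t\,\xi(t^{-1}r)\dd t,\qquad
(\DD\xi)(r)=\DD_r\,\xi(r),\qquad
(\Theta\xi)(r)=p(r)\,\xi(r).
\end{equation}
The domains are the maximal ones. For instance, $\xi\in\Dom\DD$ means that $\xi(r)\in E_1$ almost everywhere and $\int_G\norm{\DD_r\xi(r)}^2\dd r<\infty$.

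These are the operators of \cite{IM}, with the same domains, conjugated by Fell's unitary $(\mathcal V\xi)(r)=U_r\xi(r)$. Indeed $\mathcal V^*\DD\mathcal V$ and $\mathcal V^*\Theta\mathcal V$ have the fibres $U_r^*\DD_rU_r$ and $U_r^*p(r)U_r$, while
\[
(\mathcal V^*\pi(f)\mathcal V\xi)(r)=\int_G\alpha_{r^{-1}}[f(t)]\,\xi(t^{-1}r)\dd t
\]
is the regular representation. So $\pi$ is a faithful nondegenerate $*$-representation, and $\pi(\B)$ is dense in the reduced crossed product.

Finally, the integral of \cite[Proposition~2.10]{IM} is
\[
I(c,s)=\int_G\norm{p(r)}^{2c}\,\norm{(1+T_r^2)^{-1}}^{s}\,\Delta(r)^{-1}\dd r .
\]

\begin{theorem}\label{thm}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $\DD$ and $\Theta$ are selfadjoint, and $\Theta$ is positive and injective.
\item $\beta$ is an automorphism of $\B$ with $\beta(f^*)=\beta^{-1}(f)^*$, and $\pi(\beta(f))=\Theta\,\pi(f)\,\Theta^{-1}$ on $\HH_0$.
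\item For $f\in\B$, the operator $\pi(f)$ preserves $\Dom\DD$ and $[\DD,\pi(f)]_\beta$ is bounded.
\item If $c\geq0$, $s\geq1$ and $I(c,s)<\infty$, then $\Theta^c\pi(f)(1+\DD^2)^{-s/2}$ is everywhere defined and compact for all $f\in C_c(G,\bA)$.
\end{enumerate}
In particular, $(\B,\HH,\DD,\beta)$ is a modular-type twisted spectral triple as soon as $I(1,s)<\infty$ for all $s>1$.
\end{theorem}

\subsection{\texorpdfstring{About $\DD$ and $\Theta$}{About D and Theta}}
\label{sec-sa}

We recall the basic fact on direct integrals \cite[Theorem~XIII.85]{RS}. Let $B_r$ be selfadjoint operators on $E$ such that $r\mapsto(B_r+i)^{-1}$ is weakly measurable, and let $(B\xi)(r)=B_r\xi(r)$ on the maximal domain. Then $B$ is selfadjoint, because it is symmetric and the contractions $(B_r\pm i)^{-1}$ invert $B\pm i$. Moreover, $h(B)$ has the fibres $h(B_r)$ for every bounded Borel function $h$.

Each $\DD_r$ is a bounded selfadjoint perturbation of $D\gamma^1$, and $(\DD_r+i)^{-1}$ is strongly continuous in $r$ since
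\[
(\DD_r+i)^{-1}-(\DD_u+i)^{-1}=\omega\,(\DD_r+i)^{-1}\,[p(u)-p(r)]\,\gamma^2\,(\DD_u+i)^{-1}.
\]
The same argument applies to the positive invertible operators $p(r)$. This proves (i).

For real $c$, the power $\Theta^c$ has the fibres $p(r)^c$, as one sees with $h(x)=(1+x^c)^{-1}$ for $x>0$. Hence $\HH_0$ is stable under $\Theta^c$, under $\pi(f)$ and under bounded functions of $\DD$. Local approximation of $x^c$ by polynomials shows that $p^cf\in C_c(G,\bA)$ when $f\in C_c(G,\bA)$.

The values of $p$ commute with $\bA$, hence with its multipliers. So the cocycle relation $p(r)=p(t)\cdot U_t\,p(t^{-1}r)\,U_t^*$ can be raised to the power $c$ factor by factor, which gives
\begin{equation}\label{eq-intertwine}
p(r)^c\,f(t)U_t=p(t)^c\,f(t)U_t\;p(t^{-1}r)^c .
\end{equation}
Inserting this in \eqref{eq-def}, we get
\begin{equation}\label{eq-Theta}
\Theta^c\,\pi(f)=\pi(p^cf)\,\Theta^c\quad\text{on }\HH_0 .
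\end{equation}

\subsection{About the resolvent}
\label{sec-compact}

Let $\ell(r)>0$ be the minimum of the spectrum of $p(r)$.

\begin{lemma}\label{lem-gap}
For every $r\in G$, one has $\norm{(1+\DD_r^2)^{-1}}\leq(2+4\eta^2)\,\norm{(1+T_r^2)^{-1}}$.
\end{lemma}

\begin{proof}
For $v\in\Dom D$, the number $\langle Dv,v\rangle$ is real, so
\[
\norm{(D\pm i\omega p(r))v}\,\norm{v}\;\geq\;\abs{\operatorname{Im}\langle(D\pm i\omega p(r))v,v\rangle}\;\geq\;\abs{\omega}\,\ell(r)\,\norm{v}^2 .
\]
Thus $\norm{(\DD_r-\eta\gamma^2)v}\geq\abs{\omega}\ell(r)\norm{v}$ for $v\in E_1$. With $\tau=\eta+\omega\ell(r)$, this yields $\abs{\tau}\norm{v}\leq2\abs{\eta}\norm{v}+\norm{\DD_rv}$, and by the Cauchy--Schwarz inequality
\[
(1+\tau^2)\norm{v}^2\leq(2+4\eta^2)\,\big(\norm{v}^2+\norm{\DD_rv}^2\big).
\]
So $\norm{(1+\DD_r^2)^{-1}}\leq(2+4\eta^2)(1+\tau^2)^{-1}$, and $\tau$ belongs to the spectrum of $T_r$.
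\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}\,\textup{(iv)}]
Put $g=p^cf$ and $F(u)=p(u)^c(1+\DD_u^2)^{-s/2}$. By \eqref{eq-Theta} and the substitution $t=ru^{-1}$ in \eqref{eq-def}, the operator $\Theta^c\pi(f)(1+\DD^2)^{-s/2}$ acts on $\HH_0$ by the kernel
\[
K(r,u)=\Delta(u)^{-1}\,g(ru^{-1})\,U_{ru^{-1}}\,F(u).
\]
This kernel is strongly measurable, so the norms below are measurable. Integrating first in $r$ and then using Lemma~\ref{lem-gap},
\[
\iint\norm{K(r,u)}^2\dd r\dd u
\leq\int_G\norm{g(t)}^2\dd t\int_G\norm{F(u)}^2\,\frac{\dd u}{\Delta(u)}
\leq(2+4\eta^2)^s\,I(c,s)\int_G\norm{g(t)}^2\dd t<\infty .
\]
By the Cauchy--Schwarz inequality, $K$ defines a bounded operator $X$ on $\HH$ with $\norm{X}^2\leq\iint\norm{K}^2$. The operator $\Theta^c\pi(f)(1+\DD^2)^{-s/2}$ is closed and agrees with $X$ on the dense subspace $\HH_0$, so it equals $X$.

Each $K(r,u)$ is compact. Indeed, by covariance it is a unitary times $a(1+\DD_u^2)^{-s/2}$ for some $a\in\bA$. As $s\geq1$, the range of $(1+\DD_u^2)^{-s/2}$ lies in $E_1$, so $(1+D^2)^{1/2}(1+\DD_u^2)^{-s/2}$ is bounded by the closed graph theorem. And $a(1+D^2)^{-1/2}$ is compact because $A$ is dense in $\bA$.

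Now let $P_n$ be projections of rank $n$ on $E$ increasing to $1$ (take $P_n=1$ if $n\geq\dim E$). The Hilbert--Schmidt norm of $P_nK(r,u)$ is at most $\sqrt n\,\norm{K(r,u)}$, so $P_nX$ is a Hilbert--Schmidt operator. Moreover
\[
\norm{X-P_nX}^2\leq\iint\norm{(1-P_n)K(r,u)}^2\dd r\dd u\longrightarrow0
\]
by dominated convergence. Hence $X$ is compact.
\end{proof}

\subsection{The end of the proof}
\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm}\,\textup{(ii)}]
The map $\beta$ is a linear bijection of $\B$ by hypothesis. Since $p$ is central, the relation $p(t)\,\alpha_t[p(t^{-1}r)]=p(r)$ gives $\beta(f)\star\beta(g)=\beta(f\star g)$, and the relation $\alpha_r[p(r^{-1})^{-1}]=p(r)$ gives $\beta^{-1}(f)^*=\beta(f^*)$. The last assertion is \eqref{eq-Theta} with $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}\,\textup{(iii)}]
Let $f\in\B$ have support $S$, of Haar measure $\abs S$. The operator $f(t)U_t=f(t)z(t)\cdot z(t)^{-1}U_t$ preserves $\Dom D$, since both factors do. By Hypothesis~\ref{hyp}\,\ref{h-z}, $p(t)U_tD=z(t)Dz(t)^{-1}U_t$. So on $\Dom D$,
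\begin{equation}\label{eq-D}
D\,f(t)U_t-p(t)f(t)U_t\,D=[D,f(t)z(t)]\,z(t)^{-1}U_t .
\end{equation}
Together with \eqref{eq-intertwine} for $c=1$, this gives on $E_1$
\begin{equation}\label{eq-identity}
\DD_r\,f(t)U_t-p(t)f(t)U_t\,\DD_{t^{-1}r}=C_t,
\end{equation}
where
\[
C_t=\Big([D,f(t)z(t)]\,z(t)^{-1}\gamma^1+\eta\,(1-p(t))f(t)\,\gamma^2\Big)U_t
\]
does not depend on $r$, vanishes for $t\notin S$, and has norm at most $M=M_f+\abs\eta\sup_t\norm{(1-p(t))f(t)}$.

Let $\xi,\zeta\in\Dom\DD$. Writing both scalar products below as absolutely convergent double integrals and subtracting, we obtain from \eqref{eq-identity}
\[
\langle\pi(f)\xi,\DD\zeta\rangle-\langle\pi(\beta(f))\DD\xi,\zeta\rangle
=\int_S\int_G\langle C_t\,\xi(t^{-1}r),\zeta(r)\rangle\dd r\dd t .
\]
The modulus of the right-hand side is at most $M\abs S\,\norm\xi\,\norm\zeta$. Therefore $\pi(f)\xi\in\Dom\DD^*=\Dom\DD$ and $\norm{[\DD,\pi(f)]_\beta\,\xi}\leq M\abs S\,\norm\xi$.
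\end{proof}

The proof of Theorem~\ref{thm} is complete.

\subsection{On the integral condition}
\label{sec-integral}

The statement in \cite{IM} also refers to a variant of the integral condition, given in \cite[Corollary~2.11]{IM}. It is covered as well.

\begin{corollary}
Assume Hypothesis~\ref{hyp}, and that $I(c,s)<\infty$ whenever $0<c<1<s$. Then $(\B,\HH,\DD,\beta)$ is a modular-type twisted spectral triple. If moreover $\Theta^c(1+\DD^2)^{-c/2}\to1$ in norm as $c\downarrow0$, then $\pi(f)(1+\DD^2)^{-1/2}$ is compact for $f\in\B$.
\end{corollary}

\begin{proof}
For $x\geq0$, the functions $1+(\eta+\omega x)^2$ and $(1+x)^2$ are comparable. So $I(c,s)$ is finite exactly when $w_{c,s}(r)=\norm{p(r)}^{2c}(1+\ell(r))^{-2s}$ is integrable for the right Haar measure $\Delta(r)^{-1}\dd r$. In that case $w_{c,s}$ is also bounded. Indeed, the cocycle relation gives $w_{c,s}(r)\leq C\,w_{c,s}(tr)$ for all $r$ and all $t$ in a compact neighbourhood of the unit, and we may integrate in $t$ over this neighbourhood. Given $s>1$, choose $1/s<c<1$. Then $w_{1,s}=(w_{c,cs})^{1/c}$ is integrable, and Theorem~\ref{thm} applies.

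For the second claim, \eqref{eq-Theta} gives, on $\HH_0$,
\[
\pi(f)\,\Theta^c(1+\DD^2)^{-c/2}\,(1+\DD^2)^{-1/2}=\Theta^c\pi(p^{-c}f)\,(1+\DD^2)^{-(1+c)/2}.
\]
The right-hand side is compact for $0<c<1$, and we let $c\downarrow0$.
\end{proof}

\begin{remark}
The second part of \cite[Proposition~2.10]{IM}, where $A$ is unital and $\pi(f)$ is deleted, does not enter the theorem. For discrete $G$ it is the case of (iv) where $f$ is the unit. For non-discrete $G$ it cannot hold, since a nonzero operator acting fibrewise over a non-atomic measure space is never compact.
\end{remark}

\section{Examples}
\label{sec-examples}

\subsection{Dilations of the line}
\label{sec-line}

Let $G=\R$ act on $H=L^2(\R)$ by $(U_rv)(x)=e^{-r/2}v(e^{-r}x)$, and take $A=C_c^\infty(\R)$ and $\B=C_c^\infty(\R\times\R)$. Choose a smooth function $k>0$ equal to $1$ outside a compact set, and put $D=k(-i\partial_x)k$ on the Sobolev space $H^1(\R)$. With $k_r(x)=k(e^{-r}x)$, one has $U_rDU_r^*=e^r\,k_r(-i\partial_x)k_r$. So Hypothesis~\ref{hyp} holds with
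\[
z(r)=e^{-r/2}\,k/k_r,\qquad p(r)=e^{-r}\,k^2/k_r^2 .
\]
As $p(r)$ lies between two constant multiples of $e^{-r}$, the integral $I(c,s)$ converges for $0<c<s$. Theorem~\ref{thm} thus produces a modular-type twisted spectral triple.

Suppose that $k$ is not constant, and pick $x_0\neq0$ with $k'(x_0)\neq0$. For all sufficiently negative $r$ we have $k_r=1$ near $x_0$, so
\[
\norm{[D,T_r]}\geq2\abs\omega\,e^{-r}\,k(x_0)^3\,\abs{k'(x_0)} .
\]
Hence $[\widehat D,\mathcal T]$, whose fibres are the $[D,T_r]$, is unbounded, and the criterion of \cite[Proposition~2.10]{IM} does not apply.

\subsection{The affine group}

For $k=1$, a Fourier transform in $x$ turns the operators above into those of the affine group example of \cite[Section~5.1]{IM}, which goes back to Matassa \cite{Mat}. Iochum and Masson ask there whether $\Theta\,\pi(f)(1+\DD^2)^{-1/2}$ is compact. In the picture \eqref{eq-def} the answer is easy to see.

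\begin{proposition}
For $k=1$ and $0\neq f\in C_c(\R,\bA)$, the operator $\Theta\,\pi(f)(1+\DD^2)^{-1/2}$ is not compact.
\end{proposition}

\begin{proof}
By \eqref{eq-Theta}, this operator is $\pi(pf)F$, where $F$ has the fibres $F(r)=e^{-r}(1+D^2+(\eta+\omega e^{-r})^2)^{-1/2}$. They are uniformly bounded and tend strongly to $\abs\omega^{-1}$ as $r\to-\infty$. The translations $(R_n\xi)(r)=\xi(r+n)$ commute with $\pi(pf)$ and tend weakly to $0$. Yet
\[
\norm{\pi(pf)FR_n\xi}=\norm{\pi(pf)R_n^*FR_n\xi}\longrightarrow\abs\omega^{-1}\norm{\pi(pf)\xi},
\]
and this limit is nonzero for some $\xi$ because $\pi$ is faithful.
\end{proof}

So the restriction $s>1$ in the definition of a modular-type triple cannot be removed in this example.

\section{Perspectives}

Lemma~\ref{lem-gap} controls only the bottom of the spectrum of $\abs{\DD_r}$. This is enough for compactness but gives no information on summability, and the spectral dimensions computed in \cite{IM} are not revisited here. It would be interesting to estimate the higher singular values without any bound on $[D,p(r)]$, starting with the example of Section~\ref{sec-line}.

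\end{document}
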